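\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushright}
{\bf \LARGE Covariate Adjustment After Simple Randomization Is Within
a Factor of Two of Every Trial Design}
\end{flushright}

\noindent\hrulefill

\noindent Baseline covariates can enter a clinical trial through the
design, as in stratification, minimization, matching and optimal
allocation, or through adjustment in the analysis. This paper compares
the two in finite samples and in arbitrary models. We show that, with
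high probability, a simply randomized two-arm trial of $2n+O(\sqrt n)$
patients contains a subset that has exactly the distribution of a
trial of $n$ patients run under any prescribed design. The subset is
selected from the observed data. The design may see all covariates in
advance and may respond to earlier outcomes, and no model is assumed.
Asymptotically, therefore, no design can save more than half of the
patients in any testing or estimation problem. The worst-case Le Cam
deficiency of simple randomization is found exactly. We further show
that, over any bounded star-shaped class of regression functions, of
any dimension, some design and estimator attain the semiparametric
efficiency bound uniformly if and only if adjustment after simple
randomization does. A design can reduce the excess over the bound
exponentially, and no further.

\noindent\hrulefill

\section{INTRODUCTION}

An investigator who records baseline covariates may use them to decide
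who receives which treatment, or may toss a coin and bring them in at
the analysis. The merits of balanced and random allocation have been
disputed since Student (1938). For clinical trials, Peto et al.\ (1976)
argued that adjustment makes stratified entry largely unnecessary.
Others developed increasingly elaborate allocation schemes; cf.\ Efron
(1971), Pocock and Simon (1975), Atkinson (1982) and Morgan and Rubin
(2012).

For simple randomization, Tsiatis, Davidian, Zhang and Lu (2008)
identified the efficient model-free adjustment. Wu and Ying (2011)
showed that empirical likelihood with a slowly growing number of
covariate constraints attains the semiparametric bound, and concluded
that it uses the covariates optimally. Such statements take the design
as given and concern large samples from a fixed distribution. They
leave open how much has already been lost by ignoring the covariates at
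allocation, particularly when the covariates are many or their effect
is complicated.

There are reasons to expect a large loss. Optimized allocations can
make covariate imbalance exponentially small in the sample size
(Bertsimas, Johnson and Kallus 2015; Kallus 2018). A Bayesian has no
need to randomize at all (Kasy 2016), and designs based on discrepancy
theory balance many covariates at once (Harshaw et al.\ 2024). In the
other direction, Armstrong (2022) proved that no design improves on the
bound of Hahn (1998) evaluated at the best allocation probabilities;
see also Bai et al.\ (2023). This is a local asymptotic result for a
fixed model, and it gives no comparison when the bound is out of reach.
Cytrynbaum (2026) showed that no design approaches the bound uniformly
over smooth outcome models unless the dimension is $o(\log n)$. His
result concerns the unadjusted estimator.

One finite-sample comparison is known. Suppose that a design assigns
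each patient without seeing later ones. It can then be replayed on
simply randomized data by skipping every patient whose coin disagrees
with the design (Li et al.\ 2011; Dud\'{\i}k et al.\ 2012). This
argument fails for matching, rerandomization and optimal allocation.
These designs look at the whole sample, so that skipping one patient
may change the required treatment of all the others. A given set of
$n$ patients agrees with such a design with probability only $2^{-n}$,
and searching for a set that agrees will in general distort its
distribution.

This paper shows that the search can be carried out with no
distortion. As a result, simple randomization of about $2n$ patients is
at least as informative as any design on $n$ patients, simultaneously
for all models and all purposes. The factor two cannot be lowered. We
then show that the factor tends to one whenever a design attains the
efficiency bound in a homoscedastic regression model, however complex,
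and we find the sharp order of the relation between the two excess
variances. To our knowledge, neither comparison has been available
before.

Section 2 defines the designs under study, and Section 3 contains the
main results. Section 4 gives two examples that show how large the
gains from design can be. Section 5 applies the results to standard
procedures, and Section 6 discusses what remains open. Proofs are
collected in the Appendix.

\section{NOTATION AND MODEL SPECIFICATION}

Consider a trial with arms $0,\ldots,K$. Patient $i$ has covariates
$X_i$ and potential outcomes $Y_i(0),\ldots,Y_i(K)$, receives treatment
$Z_i$, and yields the record $(X_i,Z_i,Y_i)$ with $Y_i=Y_i(Z_i)$. The
covariates and outcomes take values in arbitrary measurable spaces.
Thus $X_i$ may be an image, and $Y_i$ may be a censored survival time
or a longitudinal history. Except in Theorem~\ref{select}, the vectors
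$(X_i,Y_i(0),\ldots,Y_i(K))$ are independent with a common law $P$.

A \emph{design} $\D$ of size $n$ treats the patients in order of
enrollment. Given all covariates, all potential outcomes and the earlier
assignments, it gives patient $i$ treatment $k$ with probability
\begin{equation}\label{design}
p_i(k\mid X_1,\ldots,X_n,\ Z_1,Y_1,\ldots,Z_{i-1},Y_{i-1}),
\end{equation}
where $p_i$ is a known measurable function, defined for all histories.
This is the kind of design considered by Armstrong (2022). Every
conditional law of $(Z_1,\ldots,Z_n)$ given $(X_1,\ldots,X_n)$ can be
factored in this way. Hence (\ref{design}) covers all covariate-based
designs, random or deterministic, as well as response-adaptive ones.

\emph{Simple randomization} is the design with $p_i(k\mid\cdot)=\pi_k>0$.
Write $\pi_*=\min_k\pi_k$. The departure of a design from simple
randomization is measured by the following condition on a number
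$q\in(0,1]$.

\medskip
\noindent (C1) $q\,p_i(k\mid\cdot)\le\pi_k$ for all $i$, $k$ and all
histories.
\medskip

\noindent Every design satisfies C1 with $q=\pi_*$. With two arms and
equal allocation, this value is $1/2$. Throughout, $c$ and $C$ denote
positive universal constants that may change from line to line.

\section{COMPARISON OF COVARIATE ADJUSTMENT WITH ARBITRARY DESIGNS}

Subsection 3.1 recovers a designed trial from a simply randomized one.
Subsection 3.2 draws the consequences for testing and estimation.
Subsection 3.3 sharpens the comparison near the efficiency bound, for
models whose complexity may grow with the sample size.

\medskip
\noindent 3.1 \textbf{Recovering a Designed Trial}\\
Suppose that $N$ patients have been simply randomized. Let
$\D_1,\ldots,\D_N$ be designs of sizes $1,\ldots,N$ that satisfy C1
with the same $q$. For $S\subset\{1,\ldots,N\}$ and $j\in S$, let
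$p_j^S(k)$ be the probability that $\D_{|S|}$, applied to the patients
in $S$, would give treatment $k$ to patient $j$. It is evaluated at the
covariates of $S$ and at the observed treatments and outcomes of the
members of $S$ that precede $j$.

Let $U_1,\ldots,U_N$ be independent uniform variables on $[0,1]$,
independent of the trial. For $T\subset\{j+1,\ldots,N\}$ we define a
set $\Phi_j(T)$, which consists of $T$ and a selection from the first
$j$ patients. Put $\Phi_0(T)=T$. For $j\ge1$, put
$S^+=\Phi_{j-1}(T\cup\{j\})$ and
\begin{equation}\label{rule}
\Phi_j(T)=
\begin{cases}
S^+,&\text{if } U_j\,\pi_{Z_j}\le q\,p_j^{S^+}(Z_j),\\
\Phi_{j-1}(T),&\text{otherwise.}
\end{cases}
\end{equation}
The selected subset is $\widehat S=\Phi_N(\emptyset)$. In words, we
tentatively retain patient $j$, select the earlier patients on that
hypothesis, and test whether the treatment of $j$ agrees with the
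design. If it does not, we drop $j$ and select the earlier patients
again. The same $U_i$ are used in every repetition, and no unobserved
potential outcome is needed.

\begin{thm}\label{select}
Fix arbitrary covariates and potential outcomes for the $N$ patients.
Then $\widehat S$ and $(Z_i)_{i\in\widehat S}$ have the same joint law
as the set and assignments obtained by retaining each patient
independently with probability $q$ and running the design of the
appropriate size on those retained.
\end{thm}

As an example, take $N=2$, equal allocation and $X_1>X_2$. Suppose the
design gives treatment 1 to the patient with the smallest covariate and
treatment 0 to anyone else. The assignments $(0,1)$, $(1,1)$, $(1,0)$
and $(0,0)$ lead to $\widehat S=\{1,2\}$, $\{2\}$, $\{1\}$ and
$\emptyset$, respectively. Each subset occurs once, carrying the
treatments that the design prescribes for it.

For designs that do not look ahead, (\ref{rule}) reduces to the replay
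method cited in Section 1. For deterministic two-arm designs that ignore
outcomes, with $\pi_0=\pi_1=1/2$, the existence of a bijection between
subsets and assignments can also be deduced from Hall's marriage theorem
and the reverse Sauer inequality (Bollob\'as and Radcliffe 1995). The
recursion allows both looking ahead and responding to outcomes.

\begin{thm}\label{emulate}
Let $\D$ be a design of size $n$ that satisfies C1, and let
\[
b=\Pr\{\Bin(N,q)<n\}.
\]
There is a randomized rule, not depending on $P$, that takes the records
of $N$ simply randomized patients and either reports failure or returns
$n$ of them. Under every $P$ it fails with probability $b$. Given that it
does not fail, the returned records have exactly the law of a trial run
under $\D$. Moreover, $b\le e^{-t}$ whenever $qN\ge n+\sqrt{2nt}+2t$.
\end{thm}

Like empirical likelihood, the rule only reweights the patients. Its
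weights are zero and one, and they reproduce whatever balance the design
would have achieved.

\medskip
\noindent 3.2 \textbf{Testing and Estimation}\\
Any analysis planned for $\D$ can be applied to the returned records.
On failure we take a fixed action, which for a test is to retain the
null hypothesis. This gives the following result.

\begin{cor}\label{risk}
Let $\D$, $N$ and $b$ be as in Theorem~\ref{emulate}.

(i) For every test based on $\D$, there is a test based on the simply
randomized trial whose rejection probability is $1-b$ times as large at
every $P$.

(ii) Let the loss take values in $[0,L]$. For every procedure based on
$\D$, with risk $R(P)$, there is a procedure based on the simply
randomized trial with risk at most $R(P)+Lb$ at every $P$.
\end{cor}

With $N=n/q+O(\sqrt{n\log n})$, the probability $b$ can be made smaller
than any prescribed power of $1/n$. Part (ii) applies to Bayes and
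minimax risks in any model. In particular, every minimax lower bound
for a simply randomized two-arm trial of $(2+o(1))n$ patients is, up to
the term $Lb$, a lower bound for all designs of size $n$.

The probability $b$ cannot be improved by any other method. Following
Le Cam (1964), let $\delta(\D,N)$ be the infimum, over all randomized
transformations of the $N$ simply randomized records, of the largest
total variation distance over $P$ between the law of the output and the
law of the records under $\D$.

\begin{thm}\label{deficiency}
For real-valued outcomes and all $n$ and $N$, the maximum of
$\delta(\D,N)$ over designs of size $n$ equals
$\Pr\{\Bin(N,\pi_*)<n\}$.
\end{thm}

The extreme design puts everyone in one arm. It is the limit of Neyman
allocation as the variance in the other arms vanishes. Thus, in the
worst case over problems, looking ahead and adapting are worth no more
than unequal allocation.

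\medskip
\noindent 3.3 \textbf{The Efficiency Bound With Growing Complexity}\\
We now ask whether a design can reach the efficiency bound when
adjustment cannot. Take two arms, coded $Z=\pm1$, with equal allocation
under simple randomization. Let $\mu$ be the law of $X$, let
$\|\cdot\|$ be the norm of $L^2(\mu)$, and let $\F$ be a nonempty class
of measurable functions. Both $\mu$ and $\F$ are known and may depend on
$n$. The only condition on them is the following.

\medskip
\noindent (C2) Each $f\in\F$ satisfies $|f|\le1$, and $tf\in\F$ for
$0\le t\le1$.
\medskip

\noindent Neither convexity nor smoothness is required.

We give the designer an easy problem. In the model
\begin{equation}\label{gauss}
Y(z)=f(X)+\tau z+\eps,\qquad f\in\F,\quad|\tau|\le1,
\end{equation}
with $\eps\sim N(0,1)$ independent of $X$, the efficiency bound for
$\tau$ is $1/n$ under every allocation when $f$ is known. Define the
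smallest excess over this bound by
\[
D_n=\inf_{\D,\widehat\tau}\ \sup_{f,\tau}\
\{nE(\widehat\tau-\tau)^2-1\},
\]
where the infimum is over all designs (\ref{design}) and all estimators.

We give the analyst a harder problem. Let $\mathcal P$ consist of all
$P$ such that $X\sim\mu$, $E(e^{|Y(z)|}\mid X)\le25$ for $z=\pm1$, and
\[
f_P(X)=\tfrac12E\{Y(1)+Y(-1)\mid X\}\quad\text{belongs to }\F.
\]
This model contains (\ref{gauss}) and allows heterogeneous effects and
variances. The parameter is $\tau=\frac12E\{Y(1)-Y(-1)\}$. The usual
semiparametric bound, which is the one attained by Wu and Ying (2011),
is $V(P)=\Var[Z\{Y-f_P(X)\}]$. It equals 1 under (\ref{gauss}). For
simple randomization, define
\[
A_n=\inf_{\widehat\tau}\ \sup_{P\in\mathcal P}\
\{nE(\widehat\tau-\tau)^2-V(P)\}.
\]
Clearly $D_n\le A_n$.

Let $h(\epsilon)$ be the logarithm of the largest size, possibly
infinite, of a subset of $\F$ whose pairwise distances all lie in
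$(\epsilon,4\epsilon]$. Put
\[
\rho_n=\sup\{\epsilon^2: h(\epsilon)\ge n\epsilon^2\},
\qquad \sup\emptyset=0.
\]
This is the rate of Le Cam (1973) and Birg\'e (1983) for estimating $f$.

\begin{thm}\label{efficiency}
Under C2, for all $n\ge2$,
\begin{align}
c\rho_n-C/n\ \le\ A_n\ &\le\ C(\rho_n+1/n),\label{adjust}\\
D_n\ &\ge\ \exp(-C/\rho_n)-C\sqrt{(\log n)/n}.\label{anydesign}
\end{align}
\end{thm}

The new part of the theorem is (\ref{anydesign}). The link in
(\ref{adjust}) between adjustment and prediction is familiar; cf.\
Golubev and H\"ardle (2000) and Wager et al.\ (2016). Its upper bound is
attained by solving the single estimating equation
$\sum_i[Z_i\{Y_i-\widehat f(X_i)\}-\tau]=0$, with $\widehat f$ fitted on
the other half of the sample.

\begin{cor}\label{equivalence}
For any sequence of pairs $(\mu,\F)$ satisfying C2,
\[
D_n\to0\iff\rho_n\to0\iff A_n\to0.
\]
There is a universal $C_0$ such that, if
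$\overline D_n=D_n+C_0\sqrt{(\log n)/n}$ is less than 1, then
$A_n\le C/\log(1/\overline D_n)$.
\end{cor}

Thus, if any design and estimator are efficient in the Gaussian model
with constant effect, then simple randomization with the same number of
patients is efficient in the whole model $\mathcal P$. The criterion
$\rho_n\to0$ applies to every class, to adjusted estimators and to
response-adaptive designs. These are the respects in which it goes
beyond the impossibility theorem of Cytrynbaum (2026).

The independent sampling of patients matters here. If the sample
consisted of $n/2$ pairs of twins, with an arbitrary mean for each pair,
then pairing would be efficient and adjustment would not.

\section{EXAMPLES}

In both examples the treatment effect and the variance are constant, so
the whole gain comes from covariate balance.

\medskip
\noindent 4.1 \textbf{Many Linear Covariates}\\
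The first example shows that balance alone can account for much of the
factor two.

\begin{prop}\label{linear}
Let $Y(z)=\beta^TX+\tau z+\eps$ for $z=\pm1$, where $X\sim N(0,I_{n-1})$
and $\eps\sim N(0,1)$ are independent and $(\beta,\tau)$ is unrestricted.
Some design of size $n$ has an estimator of $\tau$ with mean squared
error $\{1+o(1)\}\pi/(2n)$. Under simple randomization of $N\ge n$
patients, every estimator has maximum mean squared error at least
$1/(N-n+1)$.
\end{prop}

Simple randomization therefore needs at least $\{1+2/\pi-o(1)\}n$
patients, or about $1.64n$, to match this design. At equal sample sizes
the ratio of the risks is of order $n$ or more. A universal comparison
must therefore be stated in terms of patients and not of variances.

\medskip
\noindent 4.2 \textbf{Stratum-Specific Slopes}\\
The second example shows that the logarithm in
Corollary~\ref{equivalence} is needed.

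\begin{prop}\label{slopes}
Let $1\le r\le n$ and $X=(J,V)$, where $J$ and $V$ are independent and
uniform on $\{1,\ldots,r\}$ and $[-1,1]$. Let $\F$ consist of the
functions $f(j,v)=\beta_jv$ with $\max_j|\beta_j|\le1$. Then
\[
A_n\ge(cr-C)/n\qquad\text{and}\qquad D_n\le Ce^{-cn/r}.
\]
\end{prop}

If $r/n$ tends to a small positive constant, then $A_n$ and
$1/\log(1/\overline D_n)$ are of the same order.

\section{APPLICATION}

For two arms, Condition C1 ties the possible gain of a design to its
predictability. If no assignment ever has conditional probability above
$p$, we may take $q=1/(2p)$. Efron's coin with bias $2/3$ can thus be
matched by simple randomization with $4/3$ times as many patients, up to
lower-order terms, and minimization with probability $0.8$ by $1.6$
times as many. The factor 2 covers matched pairs, rerandomization, the
Gram--Schmidt walk and exact optimal allocation.

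The subset $\widehat S$ often need not be computed, because a standard
analysis of all the data does at least as well. Suppose that
$Y_i(z)=\tau z+\xi_i$ for $z=\pm1$, where, given the covariates, the
$\xi_i$ have mean zero and covariance matrix
$\Sigma=(k(X_i,X_j))+\sigma^2I$ for a covariance kernel $k$ and
$\sigma>0$. Generalized least squares on a set $S$ has variance
$1/I_S(z)$, where
\[
I_S(z)=z^T\Sigma_{SS}^{-1}z=\max_w\{2w^Tz-w^T\Sigma_{SS}w\}.
\]
This quantity cannot decrease when patients are added. Apply
Theorem~\ref{select} to the design that maximizes $I_S$. Under simple
randomization with equal allocation,
\[
Z^T\Sigma^{-1}Z\ \ge\ I_{\widehat S}(Z_{\widehat S})
\ =\ \max_{z\in\{-1,1\}^{\widehat S}}I_{\widehat S}(z)
\qquad\text{almost surely},
\]
and $\widehat S$ is uniformly distributed over all subsets. Hence
routine adjustment in the full trial has stochastically larger
information than the exact optimal design on a random half, for any
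covariate values and any kernel. The same argument applies to ordinary
analysis of covariance, for which $I_S(z)$ is the residual sum of
squares from regressing $z$ on the covariates.

\section{DISCUSSION}

Adjustment after a fair coin toss is never worse than the best
two-arm design by more than a factor of two in sample size,
asymptotically. In the setting of Subsection 3.3 the factor tends to one
whenever efficiency is possible at all. These are statements about
information. A factor of two can matter greatly in a trial, and a
balanced design may also permit a simpler analysis.

The original trial need not be simply randomized. If it assigns
treatment $k$ to patient $j$ with known conditional probability $a_j(k)$,
never smaller than $q$ times the probability under the target design,
one replaces $\pi_{Z_j}$ by $a_j(Z_j)$ in (\ref{rule}). The proof of
Theorem~\ref{select} is unchanged. Any design whose assignment
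probabilities stay above $a>0$ is therefore within a factor $1/a$ of
every other design.

Three questions remain. First, (\ref{rule}) may take exponential time,
and it would be useful to know which designs can be recovered quickly.
Second, we have not covered response-adaptive designs that also use the
data to choose the order in which patients are treated. Third, for a
constant effect with constant variance, the largest possible gain lies
between $1+2/\pi$ and $2$, and we do not know its exact value.

\section*{APPENDIX}

We first establish five lemmas and then prove the results of Sections 3
and 4. Write $[j]=\{1,\ldots,j\}$.

\begin{lem}\label{induction}
Fix the covariates and potential outcomes. For $A\subset[j]$,
$T\subset[N]\setminus[j]$ and $z\in\{0,\ldots,K\}^A$, let $Q(A,T,z)$ be
the probability that $\D_{|A\cup T|}$, run on $A\cup T$, assigns $z$ to
the patients in $A$, with $Q=1$ for empty $A$. Then
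\[
\Pr\{\Phi_j(T)=A\cup T,\ Z_A=z\}=q^{|A|}(1-q)^{j-|A|}Q(A,T,z).
\]
\end{lem}

\noindent Proof. We use induction on $j$, for all $T$ at once. The case
$j=0$ is trivial. Let $\mathcal H$ be generated by $(Z_i,U_i)_{i<j}$.
The sets $S^+$ and $\Phi_{j-1}(T)$ and the probabilities $p_j^{S^+}(k)$
are $\mathcal H$-measurable. Let $B$ be the event that the inequality in
(\ref{rule}) holds. Since $(Z_j,U_j)$ is independent of $\mathcal H$,
Condition C1 gives
\begin{equation}\label{accept}
\Pr(B,\ Z_j=k\mid\mathcal H)=q\,p_j^{S^+}(k).
\end{equation}
Summing over $k$ gives $\Pr(B\mid\mathcal H)=q$. Thus $B$ is independent
of $\mathcal H$, so a rejection does not alter the law of the repeated
selection $\Phi_{j-1}(T)$.

If $j\notin A$, the event in the lemma is the intersection of $B^c$ with
$\{\Phi_{j-1}(T)=A\cup T,\ Z_A=z\}\in\mathcal H$. The claim follows from
independence and the induction hypothesis.

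If $j\in A$, write $A'=A\setminus\{j\}$ and $z=(z',k)$. The event is the
intersection of $B\cap\{Z_j=k\}$ with
\[
\{\Phi_{j-1}(T\cup\{j\})=A\cup T,\ Z_{A'}=z'\}\in\mathcal H.
\]
By the induction hypothesis, the latter has probability
$q^{|A|-1}(1-q)^{j-|A|}Q(A',T\cup\{j\},z')$. On it, $p_j^{S^+}(k)$ equals
the constant $p$ with which the design on $A\cup T$ assigns $k$ to $j$
after the history $z'$. Since $Q(A,T,z)=Q(A',T\cup\{j\},z')\,p$, the
claim follows from (\ref{accept}).\qed

\medskip
The next lemma adapts the binary rounding argument behind the
determinant bound of Lov\'asz, Spencer and Vesztergombi (1986). Their
bound concerns the worst subset, whereas we need a random one. For a
nonnegative definite $N\times N$ matrix $M$ and $S\subset[N]$, let $z(S)$
minimize $z^TMz$ over vectors that equal $\pm1$ on $S$ and $0$ elsewhere.
Put
\[
\Delta^2(M)=2^{-N}\sum_{S\subset[N]}z(S)^TMz(S).
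\]

\begin{lem}\label{rounding}
For every $t\ge0$, $\det(I+tM)\le[18\{1+t\Delta^2(M)/N\}]^N$.
\end{lem}

\noindent Proof. Let $u$ be uniform on $[0,1)^N$. Fix an integer $k\ge1$
and put $v_k=\lfloor2^ku\rfloor$, coordinatewise. For $j=k,\ldots,1$, let
$S_j$ be the set of odd coordinates of $v_j$, and define the integer
vector $v_{j-1}=\{v_j+z(S_j)\}/2$.

Suppose $v_j$ is uniform modulo $2^j$, as is true for $j=k$. Then
$v_j\equiv1_{S_j}+2y$ modulo $2^j$, where $S_j$ is a uniform subset and
$y$ is uniform modulo $2^{j-1}$ and independent of $S_j$. Hence
$v_{j-1}\equiv y+\{1_{S_j}+z(S_j)\}/2$ is uniform modulo $2^{j-1}$. It
follows that every $S_j$ is a uniform subset.

Now let
\[
w=u-v_0=(u-2^{-k}v_k)-\sum_{j=1}^k2^{-j}z(S_j).
\]
Each coordinate of $w$ is at most 1 in absolute value. By Minkowski's
inequality,
\[
(Ew^TMw)^{1/2}\le\Delta(M)+2^{-k}(N\|M\|_{\rm op})^{1/2}.
\]
Since $u$ is the fractional part of $w$, the vector $w$ has a Lebesgue
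density bounded by 1. Put $H=I+tM$ and $s=N/E(w^THw)$. Jensen's
inequality gives
\[
e^{-N/2}\le E\exp(-s\,w^THw/2)\le(2\pi/s)^{N/2}(\det H)^{-1/2}.
\]
Thus $\det H\le\{2\pi e\,E(w^THw)/N\}^N$. Let $k\to\infty$ and use
$2\pi e<18$.\qed

\medskip
For the next two lemmas, let $f$ be drawn from a finitely supported prior
on $\F$, independently of the covariates and errors. Put $F_i=f(X_i)$
and $W_i=F_i+\eps_i$. Let $M_N$ be the conditional covariance matrix of
$F=(F_1,\ldots,F_N)^T$ given $(X_i,W_i)_{i\le N}$. Its law does not
depend on the design or on $\tau$.

\begin{lem}\label{trees}
In model (\ref{gauss}), for any such prior, any design of size $n$ and
any estimator,
\[
n\sup_{f,\tau}E(\widehat\tau-\tau)^2\ \ge\
1+\frac{d-10}{n},\qquad d=\inf_\tau E_\tau(Z^TM_nZ).
\]
\end{lem}

\noindent Proof. Given $f$ and $\tau$, the likelihood is the product of
the probabilities (\ref{design}), which involve neither parameter, and
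the normal densities of $Y_i-\tau Z_i-f(X_i)$. The score for $\tau$ is
$\sum_iZ_i\eps_i$. It is a sum of martingale differences and has second
moment $n$.

After $f$ is integrated out, the score becomes the conditional
expectation of $\sum_iZ_i\eps_i=Z^TW-Z^TF$ given the records. For fixed
$\tau$, the records determine $W_i=Y_i-\tau Z_i$. The design
probabilities cancel from the posterior of $f$, so the conditional
variance of $Z^TF$ is $Z^TM_nZ$. The Fisher information is therefore
$n-E_\tau(Z^TM_nZ)\le n-d$.

By the van Trees inequality (Gill and Levit 1995), the Bayes risk is at
least the reciprocal of the sum of the average Fisher information and
the information of the prior. The prior density $\cos^2(\pi\tau/2)$ on
$[-1,1]$ has information $\pi^2<10$. Hence the maximum risk is at least
$1/(n-d+10)$. Finally, $1/(1-x)\ge1+x$ for $x<1$.\qed

\begin{lem}\label{posterior}
Under C2, if $n\rho_n\ge6$, there is a finitely supported prior such that
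\[
E\tr\{M_N(I+M_N)^{-1}\}\ge cN\rho_n\qquad\text{for all }N\le3n.
\]
\end{lem}

\noindent Proof. Choose $\epsilon$ with $\epsilon^2\ge\rho_n/2$ and
$h(\epsilon)\ge n\epsilon^2$, so that $n\epsilon^2\ge3$. Take a finite
subset of $\F$ with at least $e^{n\epsilon^2}$ members and pairwise
distances in $(\epsilon,4\epsilon]$. Divide its members by 16, as C2
permits, and let the prior be uniform on the resulting set.

Introduce second measurements $W_i'=F_i+\eps_i'$ with new independent
standard normal errors. Let $\overline F=E(F\mid X,W)$. Given $(X,W)$,
the estimator $\overline F+M_N(I+M_N)^{-1}(W'-\overline F)$ of $F$ has
squared error risk $\tr\{M_N(I+M_N)^{-1}\}$. Hence
\begin{equation}\label{mmse}
E\tr\{M_N(I+M_N)^{-1}\}\ge\sum_{i=1}^NE\Var(F_i\mid X,W,W').
\end{equation}

Let $\mathcal G_i$ be generated by all the covariates and by
$(W_l,W_l')_{l\ne i}$. Since $|F_i|\le1$, the conditional density of
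$(W_i,W_i')$ given $f$ and $\mathcal G_i$ is at least
\[
g(w,w')=\min_{|a|\le1}\phi(w-a)\phi(w'-a),
\]
where $\phi$ is the standard normal density. For each fixed $(w,w')$, an
estimator of $F_i$ is $\mathcal G_i$-measurable. Therefore the $i$th term
in (\ref{mmse}) is at least $(\iint g)\,E\Var(F_i\mid\mathcal G_i)$.
Moreover, $E\Var(F_i\mid\mathcal G_i)=E\|\widetilde f-f\|^2$, where
$\widetilde f$ is the posterior mean of $f$ based on the other $N-1$
patients.

The Kullback--Leibler divergence between the laws of those patients' data
under any two members of the prior is at most
$3n(\epsilon/4)^2=3n\epsilon^2/16$. By Fano's inequality, the member
nearest to $\widetilde f$ differs from $f$ with probability at least
$1-3/16-(\log2)/3>1/2$. In that case $\|\widetilde f-f\|\ge\epsilon/32$.
Thus $E\|\widetilde f-f\|^2\ge c\rho_n$.\qed

\begin{lem}\label{learn}
Under C2 and simple randomization, there is an estimator $\widehat f$
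based on any $n'\ge n/3$ patients such that
$E\|\widehat f-f_P\|^2\le C(\rho_n+1/n)$ for all $P\in\mathcal P$.
\end{lem}

\noindent Proof. This is the classical local entropy argument. Put
$\epsilon^2=\rho_n+1/n$, so that $h(\epsilon)<n\epsilon^2$. By C2,
$h(s)\le h(\epsilon)$ for $s\ge\epsilon$. For such $s$, a ball of radius
$2s$ in $\F$ is therefore covered by at most $e^{n\epsilon^2}$ balls of
radius $s$ centered in $\F$. Also, a ball of radius $2\epsilon$ contains
at most $e^{n\epsilon^2}$ points with pairwise distances exceeding
$\epsilon$.

Let $G$ be a maximal subset of $\F$ with pairwise distances exceeding
$\epsilon$. Iterating the covering shows that at most $e^{jn\epsilon^2}$
members of $G$ lie within $2^j\epsilon$ of $f=f_P$, for every $j\ge1$. In
particular, $G$ is finite. Let $\widehat f$ minimize
$\sum_i\{Y_i-g(X_i)\}^2$ over $g\in G$.

Choose $g_0\in G$ with $\|g_0-f\|\le\epsilon$, and let $g\in G$ have
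$s=\|g-f\|\ge2\epsilon$. Under simple randomization $E(Y\mid X)=f(X)$.
Hence
\[
\xi=(Y-g)^2-(Y-g_0)^2=(g_0-g)(2Y-g-g_0)
\]
has mean at least $3s^2/4$. The exponential moment condition gives
$E|\xi|^k\le k!\,C^ks^2$ for $k\ge2$. By Bernstein's inequality,
$\Pr(\widehat f=g)\le\Pr(\sum_i\xi_i\le0)\le e^{-cns^2}$. Therefore, for
any $J\ge1$,
\[
E\|\widehat f-f\|^2\le4^J\epsilon^2+
\sum_{j>J}4^j\epsilon^2\exp\{(j-c4^{j-1})n\epsilon^2\}.
\]
Take $J$ to be a large constant and use $n\epsilon^2\ge1$.\qed

\medskip
\noindent Proof of Theorem~\ref{select}. Take $j=N$ and $T=\emptyset$ in
Lemma~\ref{induction}.\qed

\medskip
\noindent Proof of Theorem~\ref{emulate}. For $m<n$, let $\D_m$ be simple
randomization. For $m\ge n$, let $\D_m$ apply $\D$ to the first $n$
patients and simple randomization to the rest. All these designs satisfy
C1. Report failure if $|\widehat S|<n$, and otherwise return the first
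$n$ members of $\widehat S$.

By Theorem~\ref{select}, the conditional law of $\widehat S$ given the
covariates and potential outcomes does not depend on them. Hence
$\widehat S$ is independent of them, and $|\widehat S|\sim\Bin(N,q)$.
Given $\widehat S$, the returned patients are independent draws from $P$.
By Theorem~\ref{select} again, their treatments follow $\D$. The last
claim follows from the Chernoff bound
$b\le\exp\{-(qN-n)^2/(2qN)\}$, valid for $qN\ge n$.\qed

\medskip
\noindent Proof of Theorem~\ref{deficiency}. Theorem~\ref{emulate} with
$q=\pi_*$ shows that $\delta(\D,N)\le b$, where
$b=\Pr\{\Bin(N,\pi_*)<n\}$. For the reverse inequality, suppose that
$\pi_1=\pi_*$, and let $\D$ assign everyone to arm 1. Let $Y(1)$ be
uniform on an $m$-element subset $B$ of $[m^2]$, where $m>n$. Let the
covariate and the other potential outcomes be fixed constants. Under
$\D$, the $n$ outcomes are distinct members of $B$ with probability at
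least $1-n^2/m$.

Now draw $B$ uniformly, and consider any transformation of the simply
randomized records. With probability $b$, fewer than $n$ patients receive
treatment 1. In that case, any $n$ distinct reported values include one
that was not observed in arm 1. Given the records, the first such value
belongs to $B$ with probability at most $1/m$. Thus, for some $B$, the
reported outcomes are distinct members of $B$ with probability at most
$1-b+1/m$. Hence $\delta(\D,N)\ge b-(n^2+1)/m$. Let $m\to\infty$.\qed

\medskip
\noindent Proof of Theorem~\ref{efficiency}. We begin with the upper bound
in (\ref{adjust}). Split the sample into halves $I_1$ and $I_2$. Let
$\widehat f_l$ be the estimator of Lemma~\ref{learn} fitted outside
$I_l$, and put
\[
\widehat\tau=n^{-1}\sum_{l=1}^2\sum_{i\in I_l}
Z_i\{Y_i-\widehat f_l(X_i)\}.
\]
With $f=f_P$, we have $\widehat\tau-\tau=T_0+T_1+T_2$, where
\[
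T_0=\frac1n\sum_{i=1}^n[Z_i\{Y_i-f(X_i)\}-\tau],\qquad
T_l=\frac1n\sum_{i\in I_l}Z_i(f-\widehat f_l)(X_i).
\]
Given the other half, the summands of $T_l$ are independent with mean
zero. Also, $Z\{Y-f(X)\}-\tau$ is uncorrelated with $Zu(X)$ for every
bounded $u$. Hence $ET_0T_l=0$ for $l=1,2$, and
\[
nE(\widehat\tau-\tau)^2\le V(P)+2\max_lE\|\widehat f_l-f\|^2.
\]
Lemma~\ref{learn} gives the upper bound.

For the lower bounds, Lemma~\ref{trees} shows that $A_n\ge D_n\ge-10/n$.
After the constants are enlarged, this settles the cases in which
$n\rho_n<6$ or $n$ is bounded. Otherwise use the prior of
Lemma~\ref{posterior}. Under simple randomization, $Z$ is independent of
$(X,W)$, so that $E_\tau(Z^TM_nZ)=E\tr M_n\ge cn\rho_n$.
Lemma~\ref{trees} then gives the lower bound in (\ref{adjust}).

Under an arbitrary design, $E_\tau(Z^TM_nZ)$ is at least
\[
d_0=E\min_{z\in\{-1,1\}^n}z^TM_nz.
\]
To bound $d_0$, consider a pool of $N=2n+\lceil4\sqrt{n\log n}\rceil$
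patients, so that $N\le3n$ for large $n$. Let $S$ be a uniform subset of
$[N]$, independent of everything else.

If $|S|\ge n$, give the first $n$ members of $S$ the signs $z^*$ that
minimize the posterior variance of $z^TF$ given their own data
$(X_i,W_i)$ alone. The vector $z^*$, extended by zeros, is a function of
those data. Conditioning on the rest of the pool cannot increase the
expected posterior variance, so $E(z^{*T}M_Nz^*\mid S)\le d_0$. Give the
other members of $S$ independent random signs. This adds at most
$|S|-n$ on average, because the diagonal entries of $M_N$ are at most 1.
If $|S|<n$, give all members random signs, at an average cost of at most
$n$. By Hoeffding's inequality, $\Pr(|S|<n)\le1/n$. Hence
\[
E\Delta^2(M_N)\le d_0+E(|S|-n)_++1\le d_0+C\sqrt{n\log n}=:d_1.
\]

Put $t=N/d_1$. Lemma~\ref{rounding} and Jensen's inequality give
\[
E\log\det(I+tM_N)\le N\log36.
\]
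For $\lambda\ge0$, concavity and monotonicity yield
\[
\log(1+t\lambda)\ge\min(\lambda,1)\log(1+t)
\ge\frac{\lambda}{1+\lambda}\log(1+t).
\]
Summing over the eigenvalues of $M_N$ and applying Lemma~\ref{posterior},
we obtain $c\rho_n\log(1+t)\le\log36$. Thus $d_1\ge n\exp(-C/\rho_n)$.
Inequality (\ref{anydesign}) now follows from Lemma~\ref{trees}.\qed

\medskip
\noindent Proof of Corollary~\ref{equivalence}. If $\rho_n\to0$, then
$A_n\to0$ by (\ref{adjust}). If $A_n\to0$, then $D_n\to0$ because
$-10/n\le D_n\le A_n$. If $D_n\to0$, then $\rho_n\to0$ by
(\ref{anydesign}). For large $C_0$, we have
$\overline D_n\ge\max\{\exp(-C/\rho_n),1/n\}$. Hence both $\rho_n$ and
$1/n$ are at most $C/\log(1/\overline D_n)$, and (\ref{adjust}) gives the
last claim.\qed

\medskip
\noindent Proof of Proposition~\ref{linear}. Let $w$ be a unit vector
orthogonal to the columns of the $n\times(n-1)$ covariate matrix. Assign
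$Z_i=\operatorname{sign}(w_i)$ and use $\widehat\tau=w^TY/|w|_1$. The
mean squared error is $E|w|_1^{-2}$. Up to sign, $w$ is uniform on the
sphere, so $n|w|_1^{-2}$ has the law of $n|g|_2^2/|g|_1^2$ with
$g\sim N(0,I_n)$. This variable is at most $n$, and it lies in any fixed
neighborhood of $\pi/2$ except with exponentially small probability. Its
mean therefore tends to $\pi/2$.

Under simple randomization, give all coordinates of $(\beta,\tau)$
independent $N(0,s)$ priors, and let $\mathbf X$ be the $N\times(n-1)$
covariate matrix. The posterior variance of $\tau$ is
$\{s^{-1}+Z^T(I+s\mathbf X\mathbf X^T)^{-1}Z\}^{-1}$. By Jensen's
inequality, the Bayes risk is at least
$\{s^{-1}+E\tr(I+s\mathbf X\mathbf X^T)^{-1}\}^{-1}$. This tends to
$1/(N-n+1)$ as $s\to\infty$.\qed

\medskip
\noindent Proof of Proposition~\ref{slopes}. By the Varshamov--Gilbert
bound, $\{0,1\}^r$ contains at least $e^{r/8}$ vectors with pairwise
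Hamming distances exceeding $r/4$. Multiply them by $(r/n)^{1/2}$ and use
them as slope vectors. The resulting functions have pairwise distances in
$(\epsilon,2\epsilon]$, where $\epsilon^2=r/(12n)$. Hence
$\rho_n\ge r/(12n)$, and (\ref{adjust}) gives the bound on $A_n$.

In stratum $j$, choose signs that minimize $|\sum z_iV_i|$, and call the
minimum $m_j$. Multiply all signs in each stratum by a fair random sign,
independently across strata. Then $\widehat\tau=n^{-1}\sum_iZ_iY_i$
satisfies
\[
nE(\widehat\tau-\tau)^2\le1+n^{-1}\sum_{j=1}^rEm_j^2.
\]
A greedy choice of signs shows that $m_j\le1$. Lueker (1998) proved that,
for $l$ independent uniform variables on $[-1,1]$, the expected minimum
of $|\sum z_iV_i|$ over signs is at most $Ce^{-cl}$. Averaging over the
stratum size $l\sim\Bin(n,1/r)$ gives $Em_j^2\le Ce^{-cn/r}$. The bound on
$D_n$ follows because $r\le n$.\qed

\section*{REFERENCES}
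{\small\parindent=0pt\parskip=3pt

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of
experimental designs. arXiv:2205.02726.

Atkinson, A. C. (1982). Optimum biased coin designs for sequential
clinical trials with prognostic factors. {\it Biometrika} 69, 61--67.

Bai, Y., Liu, J., Shaikh, A. M. and Tabord-Meehan, M. (2023). On the
efficiency of finely stratified experiments. arXiv:2307.15181.

Bertsimas, D., Johnson, M. and Kallus, N. (2015). The power of
optimization over randomization in designing experiments involving small
samples. {\it Oper. Res.} 63, 868--876.

Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et
th\'eorie de l'estimation. {\it Z. Wahrsch. Verw. Gebiete} 65, 181--237.

Bollob\'as, B. and Radcliffe, A. J. (1995). Defect Sauer results.
{\it J. Combin. Theory Ser. A} 72, 189--208.

Cytrynbaum, M. (2026). The limits of experimental design: covariate
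balance beyond low dimension. arXiv:2608.18057.

Dud\'{\i}k, M., Erhan, D., Langford, J. and Li, L. (2012).
Sample-efficient nonstationary policy evaluation for contextual bandits.
{\it Proc. UAI}.

Efron, B. (1971). Forcing a sequential experiment to be balanced.
{\it Biometrika} 58, 403--417.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees
inequality: a Bayesian Cram\'er--Rao bound. {\it Bernoulli} 1, 59--79.

Golubev, G. and H\"ardle, W. (2000). Second order minimax estimation in
partial linear models. {\it Math. Methods Statist.} 9, 160--175.

Hahn, J. (1998). On the role of the propensity score in efficient
semiparametric estimation of average treatment effects.
{\it Econometrica} 66, 315--331.

Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing
covariates in randomized experiments with the Gram--Schmidt walk design.
{\it J. Amer. Statist. Assoc.} 119, 2934--2946.

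Kallus, N. (2018). Optimal a priori balance in the design of controlled
experiments. {\it J. R. Stat. Soc. B} 80, 85--112.

Kasy, M. (2016). Why experimenters might not always want to randomize,
and what they could do instead. {\it Political Analysis} 24, 324--338.

Le Cam, L. (1964). Sufficiency and approximate sufficiency.
{\it Ann. Math. Statist.} 35, 1419--1455.

Le Cam, L. (1973). Convergence of estimates under dimensionality
restrictions. {\it Ann. Statist.} 1, 38--53.

Li, L., Chu, W., Langford, J. and Wang, X. (2011). Unbiased offline
evaluation of contextual-bandit-based news article recommendation
algorithms. {\it Proc. WSDM}.

Lov\'asz, L., Spencer, J. and Vesztergombi, K. (1986). Discrepancy of
set-systems and matrices. {\it European J. Combin.} 7, 151--160.

Lueker, G. S. (1998). Exponentially small bounds on the expected optimum
of the partition and subset sum problems. {\it Random Structures
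Algorithms} 12, 51--62.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve
covariate balance in experiments. {\it Ann. Statist.} 40, 1263--1282.

Peto, R. et al. (1976). Design and analysis of randomized clinical trials
requiring prolonged observation of each patient. I. {\it Br. J. Cancer}
34, 585--612.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with
balancing for prognostic factors in the controlled clinical trial.
{\it Biometrics} 31, 103--115.

Student (1938). Comparison between balanced and random arrangements of
field plots. {\it Biometrika} 29, 363--378.

Tsiatis, A. A., Davidian, M., Zhang, M. and Lu, X. (2008). Covariate
adjustment for two-sample treatment comparisons in randomized clinical
trials. {\it Stat. Med.} 27, 4658--4677.

Wager, S., Du, W., Taylor, J. and Tibshirani, R. J. (2016).
High-dimensional regression adjustments in randomized experiments.
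{\it Proc. Natl. Acad. Sci.} 113, 12673--12678.

Wu, X. and Ying, Z. (2011). An empirical likelihood approach to
nonparametric covariate adjustment in randomized clinical trials. arXiv
preprint.

}
\end{document}
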